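\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cyl}{g_{\mathrm{cyl}}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand{\fin}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Oscillating Metrics and Harmonic Spinors\\ for Twisted Dirac Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give short, mutually independent proofs of two theorems of B\"ar: the
Gluing Theorem for the spectra of Dirac-like operators on connected sums, and
the existence of metrics with twisted harmonic spinors in dimension
$n\equiv 3$ mod $4$. The first follows from one resolvent identity and the
Lichnerowicz formula. For the second we show that small, rapid oscillations of
the metric imitate a scalar potential. Neither gluing nor the spectrum of the
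Berger spheres is needed for this.
\end{abstract}

\section{Introduction}

The number of independent harmonic forms on a closed manifold is fixed by the
topology. For harmonic spinors the index theorem provides only a lower bound,
and Hitchin \cite{H} discovered that the actual number can change with the
metric. One expects that it can always be made positive, see \cite{B1,BD}.

\head{Conjecture.} {\it Every closed spin manifold of dimension $n\ge3$
carries a metric with a non-zero harmonic spinor.}

\bigskip
This was shown for $n\equiv0,\pm1$ mod $8$ by Hitchin \cite{H}, for
$n\equiv3$ mod $4$ by B\"ar \cite{B1}, and for $n\ge6$ by Crowley, Schick, and
Steimle \cite{CSS}. Dahl \cite{Da} recovered the first two results for
$n\ge5$ by surgery. A recent account is given in \cite{L}.

These results concern the classical Dirac operator. In \cite{B2} B\"ar proved
a local version, which covers the Dirac operators of spin$^c$ and spin$^h$
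manifolds with a fixed auxiliary connection. We keep his numbering.

\head{Theorem 4.1.} {\it On a closed Riemannian manifold of dimension
$n\equiv3$ mod $4$, let $D$ be a self-adjoint elliptic differential operator of
first order which is a twisted Dirac operator over some open set
$U\neq\emptyset$. Then a suitable change of the metric inside $U$ turns $D$
into an operator with non-zero kernel.}

\bigskip
B\"ar's proof attaches a family of Berger spheres to the manifold. It rests on
the computation of their Dirac spectra in \cite{B1} and on the other main
result of \cite{B2}, which we state in full in Section 2.

\head{Theorem 2.1.} ({\it Gluing Theorem}) {\it In dimension $n\ge3$, two
operators which are of Dirac type over balls can be joined across these balls
so that, in any given bounded range, the spectrum on the connected sum is
arbitrarily close to the union of the two spectra.}

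\bigskip
In \cite{B2} this is obtained by separating variables and estimating the
solutions of the resulting ordinary differential equations. For the classical
Dirac operator, B\"ar and Dahl \cite{BD} gave another proof, valid for all
surgeries of codimension at least $3$. It combines the Gromov--Lawson
construction with estimates on annuli. Both proofs also use unique
continuation, the $C^1$-continuity of the spectrum, and two separate
Rayleigh quotient arguments.

We prove both theorems by comparing resolvents, and none of the ingredients
just listed is needed. For the Gluing Theorem, the commutator with a cut-off
function appears between two resolvents, so that a crude estimate on the neck
is enough. For Theorem 4.1, we approximate $D+f$, where $f$ is a function
supported in a ball, by operators which come from metrics. It is easy to push
an eigenvalue of $D+tf$ through zero, and such a crossing survives the
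approximation.

Several ideas are borrowed. The Lichnerowicz formula is used in \cite{BD} to
keep eigenspinors away from the neck, and Ammann, Dahl, and Humbert \cite{ADH}
estimate harmonic spinors by making the neck conformal to a cylinder. The
comparison of resolvents on different spaces by means of cut-off functions is
a standard technique, see \cite{P}. Downes, Levitin, and Vassiliev \cite{DLV}
found that a helical perturbation of the flat $3$-torus moves the eigenvalue
$0$ at second order, and our frames in Section 4 are modelled on their example.
That fast oscillations generate commutators is known from averaging theory
\cite{KJ}, and the factor $G$ below is a corrector in the sense of
homogenization. What we add is the use of these oscillations to produce an
arbitrary scalar potential in every dimension $n\equiv3$ mod $4$. We know of no
earlier proof along these lines.

Section 2 contains the proof of the Gluing Theorem, up to an estimate. This
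estimate and a comparison of resolvents are proved in Section 3. Theorem 4.1 is
proved in Section 4. Besides basic spin geometry and elliptic theory \cite{LM}
we use two textbook facts of perturbation theory, quoted as (A) and (B).

\section{The Gluing Theorem}

Our operators $P$ are formally self-adjoint elliptic differential operators of
first order on Hermitian vector bundles over closed manifolds. They are
self-adjoint on the Sobolev space $H^1$ and have discrete spectrum. The
resolvent
$$R(P):=(P+i)^{-1}$$
has norm at most $1$ on $L^2$ and is bounded from $L^2$ to $H^1$. Unmarked
norms are $L^2$-norms or the corresponding operator norms. Eigenvalues are
counted with multiplicity.

\head{Definition.} $P$ is {\it of Dirac type} over an open set if it is there
a direct sum of copies of the classical Dirac operator. Two operators are
{\it $(\Lambda,\epsilon)$-spectral close} if $\pm\Lambda$ are eigenvalues of
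neither, if they have equally many eigenvalues in $(-\Lambda,\Lambda)$, and if
these, listed in increasing order, differ term by term by less than $\epsilon$.

\bigskip
We recall the following from \cite[Thms.\ VIII.19 and VIII.23]{RS}.
\begin{itemize}
\item[(A)] {\it Let $P_k$ and $P$ be self-adjoint operators on one Hilbert
space with $\|R(P_k)-R(P)\|\to0$. If $a<b$ lie outside $\spec P$, then they lie
outside $\spec P_k$ for large $k$, and the spectral projections for $(a,b)$
converge in norm.}
\end{itemize}
In particular, for large $k$ the operators $P_k$ and $P$ have equally many
eigenvalues in $(a,b)$. Apply this to $(-\Lambda,\Lambda)$ and to short
disjoint intervals around the eigenvalues of $P$ in it. It follows that $P_k$
and $P$ are $(\Lambda,\epsilon)$-spectral close for large $k$, provided
$\pm\Lambda\notin\spec P$.

\head{Theorem 2.1.} ({\it Gluing Theorem}) {\it For $j=1,2$ let $M_j$ be a
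closed Riemannian manifold of dimension $n\ge3$, and let $D_j$ be a
self-adjoint elliptic operator of first order on $M_j$ which is of Dirac type
over an open ball $U_j$. Let $\epsilon,\Lambda>0$ with
$\pm\Lambda\notin\spec D_1\cup\spec D_2$.

Then $X=M_1\#M_2$ has a metric, a self-adjoint elliptic operator $D$ of first
order, and a decomposition $X=X_1\,\dot\cup\,X_2\,\dot\cup\,X_3$ such that
\begin{itemize}
\item[(i)] for $j=1,2$ the part $X_j$ is isometric to $M_j-U_j$, and $D=D_j$
there,
\item[(ii)] $X_3$ is diffeomorphic to $(0,1)\times S^{n-1}$, and $D$ is of
Dirac type there,
\item[(iii)] $D$ and $D_1\,\dot\cup\,D_2$ are $(\Lambda,\epsilon)$-spectral
close.
\end{itemize}}

\noindent
As in \cite{B2}, it is understood that the two bundles have the same rank.

\head{Proof.} Write $M=M_1\,\dot\cup\,M_2$, with metric $g$ and operator
$D_0=D_1\,\dot\cup\,D_2$. Pick $p_j\in U_j$ and let $r$ be the distance from
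$\{p_1,p_2\}$.

\medskip\noindent{\it The neck.}
In polar normal coordinates $g=dr^2+r^2h_r$, where the metrics $h_r$ on
$S^{n-1}$ are smooth in $r\ge0$ and $h_0$ is the round metric. With $s=-\log r$,
the metric $r^{-2}g=ds^2+h_r$ therefore differs from the cylinder metric
$\cyl=ds^2+h_0$ by $O(r)$, together with all $\cyl$-derivatives.

Fix a smooth function $\theta:\mathbb R\to[0,1]$ with $\theta=0$ on
$(-\infty,\frac23]$ and $\theta=1$ on $[1,\infty)$. For $\delta>0$ put
$\theta_\delta=\theta(r/\delta)$ and
$$\hat g=\theta_\delta\,r^{-2}g+(1-\theta_\delta)\,\cyl,\qquad
\rho=\theta_\delta\,r+(1-\theta_\delta)\,\delta .$$
A change of $\delta$ only translates $\theta_\delta$ in the variable $s$. Hence
$\hat g-\cyl=O(r)$ in $C^2$, uniformly in $\delta$. The cylinder has scalar
curvature $(n-1)(n-2)\ge2$. So we can fix $r_0\le1$, independent of $\delta$,
such that $\{r\le r_0\}$ consists of two geodesic balls in $U_1\cup U_2$ and
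\begin{equation}\label{scal}
\mathrm{scal}_{\hat g}\ge1\qquad\mbox{for }0<r\le r_0 .
\end{equation}

Let $\delta<r_0/4$. We obtain $X$ by deleting $\{r<\delta/2\}$ and identifying
the two round boundary spheres by an orientation reversing isometry. Near this
seam $\hat g=\cyl$ and $\rho=\delta$. Thus
$$g_\delta:=\rho^2\hat g\ \mbox{ on }\{r<r_0\},\qquad
g_\delta:=g\ \mbox{ on }\{r\ge\delta\}$$
is a smooth metric on $X$. The part $X_3$ coming from $U_1\cup U_2$ is
diffeomorphic to $(0,1)\times S^{n-1}$ and has a unique spin structure. Define
$D_\delta$ to be the appropriate number of copies of the Dirac operator of
$g_\delta$ over $X_3$, and to be $D_0$ over $\{r\ge\delta\}$. Then (i) and (ii)
hold for $D=D_\delta$.

\medskip\noindent{\it The resolvents.}
We identify $L^2(X)$ with $L^2(M)$ as follows. On sections over the common part
$\{r\ge\delta\}$ we use the identity. Between the two orthogonal complements,
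which are separable and of infinite dimension, we use any unitary map.
Multiplication by the characteristic function of $\{r\le2\delta\}$ is then the
same projection $\Pi$ for $X$ and for $M$. Put $R_0=R(D_0)$ and
$R_\delta=R(D_\delta)$. Proposition 3.1 below gives, with $C$ independent of
$\delta$,
\begin{equation}\label{small}
\|\Pi R_0\|\le C\delta,\qquad
\|R_\delta\Pi\|=\|\Pi(D_\delta-i)^{-1}\|\le C\sqrt\delta .
\end{equation}
Choose a smooth function $\chi$ with values in $[0,1]$ which vanishes near
$\{r\le\delta\}$, equals $1$ on $\{r\ge2\delta\}$, and satisfies
$|\nabla\chi|\le2/\delta$. The two operators agree near its support, so
$(D_\delta+i)\chi R_0=\chi+\nabla\chi\cdot R_0$. Applying $R_\delta$ and
rearranging, we find
$$R_\delta-R_0=R_\delta(1-\chi)-(1-\chi)R_0-R_\delta\,\nabla\chi\cdot R_0 .$$
Both $1-\chi$ and $\nabla\chi$ are supported in $\{r\le2\delta\}$. By
(\ref{small}),
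$$\|R_\delta-R_0\|\le C\sqrt\delta+C\delta
+C\sqrt\delta\cdot\frac2\delta\cdot C\delta\ \longrightarrow\ 0
\qquad(\delta\to0).$$
Now (A) shows that (iii) holds for small $\delta$. \fin

\section{The Estimates}

The first estimate, in the notation of Section 2, says that little $L^2$-norm
is carried by the region $\{r\le2\delta\}$.

\head{Proposition 3.1.} {\it There is a constant $C$, independent of $\delta$,
such that
$$\|\Pi(D_0\pm i)^{-1}\|\le C\delta,\qquad
\|\Pi(D_\delta\pm i)^{-1}\|\le C\sqrt\delta .$$}

\noindent{\bf Proof.} On the fixed manifold $M$, the inequalities of H\"older
and Sobolev give
$$\|\Pi\psi\|\le\mathrm{vol}\{r\le2\delta\}^{1/n}\,\|\psi\|_{L^{2n/(n-2)}}
\le C\delta\,\|\psi\|_{H^1}.$$
This implies the first bound.

On $X$, let $\varphi$ be smooth with compact support in $\{r<r_0\}$. Let
$\hat D$ be the operator of Dirac type for $\hat g$ and put
$\hat\varphi=\rho^{(n-1)/2}\varphi$. By conformal covariance \cite{H},
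$\hat D\hat\varphi=\rho^{(n+1)/2}D_\delta\varphi$. The Lichnerowicz formula
$\hat D^2=\hat\nabla^*\hat\nabla+\frac14\mathrm{scal}_{\hat g}$ and
(\ref{scal}) yield
$$\int\rho^{-1}|\varphi|^2\,dv_{g_\delta}=\int|\hat\varphi|^2\,dv_{\hat g}
\le4\int|\hat D\hat\varphi|^2\,dv_{\hat g}
=4\int\rho\,|D_\delta\varphi|^2\,dv_{g_\delta}.$$
Take $\varphi=\zeta\psi$, where $\psi$ is any smooth section over $X$ and
$\zeta$ is a fixed cut-off function of $r$ which is supported in $\{r<r_0\}$
and equals $1$ on $\{r\le r_0/2\}$. The gradient of $\zeta$ is bounded
independently of $\delta$. Since $\rho\le2\delta$ on $\{r\le2\delta\}$ and
$\rho\le1$ on $\{r<r_0\}$, we obtain
$$\|\Pi\psi\|^2\le8\delta\,\|D_\delta(\zeta\psi)\|^2
\le C^2\delta\left(\|D_\delta\psi\|^2+\|\psi\|^2\right)
=C^2\delta\,\|(D_\delta\pm i)\psi\|^2 .$$
By density this is the second bound. \fin

The second estimate is needed in the next section. It allows us to compare two
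operators whose difference is large.

\head{Proposition 3.2.} {\it Let $P$ and $Q$ be self-adjoint elliptic operators
of first order acting on the same space $L^2$ of sections, and let $G$ be a
smooth bundle endomorphism. Then
$$\|R(Q)-R(P)\|\le2\,\|G-1\|+\|(QG-P)R(P)\| .$$}

\noindent{\bf Proof.} We have $(Q+i)G=(P+i)+(QG-P)+i(G-1)$. Multiplication by
$R(Q)$ on the left and by $R(P)$ on the right gives
$$R(P)-R(Q)=(1-G)R(P)+R(Q)\bigl[(QG-P)+i(G-1)\bigr]R(P).$$
It remains to note that the resolvents have norm at most $1$. \fin

\section{Harmonic Sections}

\head{Theorem 4.1.} {\it On a closed Riemannian manifold $M$ of dimension
$n\equiv3$ mod $4$, let $D$ be a self-adjoint elliptic differential operator of
first order which is a twisted Dirac operator over some open set
$U\neq\emptyset$. Then a suitable change of the metric inside $U$ turns $D$
into an operator $\tilde D$ with non-zero kernel.}

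\bigskip\noindent
Over $U$, the operator $\tilde D$ is the Dirac operator of the new metric,
twisted by the same bundle $E$ with the same connection. Outside $U$ it is $D$.

After a first change of the metric we may assume that $U$ contains a Euclidean
ball $B$. On $B$ we then have
$$D=\sum_{j=1}^n\gamma_j\nabla_j .$$
Here $\nabla_j$ is the derivative along $\partial_j$, coupled to $E$, and the
$\gamma_j$ are constant anticommuting skew-Hermitian matrices with
$\gamma_j^2=-1$ which commute with the $\nabla_j$.

Let $I$ be a compact interval. By a {\it function} we mean in the next
proposition and its proof a smooth real function of $(t,x)\in I\times B$ with
compact support. For families of operators indexed by $t\in I$ we use the
distance
$$d(P,Q):=\sup_{t\in I}\|R(P_t)-R(Q_t)\| .$$

\head{Proposition 4.2.} {\it For every function $f$ and every $\eta>0$ there is
a smooth family of metrics, $t\in I$, unchanged outside a compact subset of
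$B$, whose operators $\tilde D_t$ satisfy $d(\tilde D,D+f)<\eta$.}

\bigskip\noindent
The operators $\tilde D_t$ will act on the same Hilbert space as $D$, with
coefficients smooth in $t$. The idea is that an oscillating metric produces a
potential of degree $3$ in the $\gamma_j$, while two oscillating potentials of
degrees $4l-1$ and $3$ produce one of degree $4l+3$. In this way one climbs up
to $\gamma_1\cdots\gamma_n$, which is a scalar.

\head{Proof.} Write $n=4m+3$ and put, for $0\le l\le m$,
$$\omega_l=\gamma_1\gamma_2\cdots\gamma_{4l+3},\qquad
\tau_l=\gamma_{4l+1}\gamma_{4l+2}\gamma_{4l+3}.$$
These matrices are Hermitian with square $1$. We have $\omega_0=\tau_0$ and, for
$l\ge1$, $\omega_l=\omega_{l-1}\gamma_{4l}\tau_l$ with three pairwise
anticommuting factors. The matrix $\omega_m$ commutes with all $\gamma_j$, so
it acts on the irreducible spinor module as $\pm1$.

Given a function $u$ and an index $p$, choose $\chi\in C_c^\infty(B)$ with
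$\chi u=u$. The {\it wave for $u$ in direction $p$} is the pair of functions
$$\alpha=k^{-1/2}\,u\,\sin(kx_p),\qquad\beta=k^{-1/2}\,\chi\,\cos(kx_p),$$
where $k$ is large. A prime will denote $\partial_p$. Uniformly on $I\times B$,
\begin{equation}\label{wave1}
\alpha,\ \beta,\ \partial_j\alpha,\ \partial_j\beta=O(k^{-1/2})\quad(j\ne p),
\qquad\alpha',\ \beta'=O(k^{1/2}),
\end{equation}
\begin{equation}\label{wave2}
\alpha'\beta-\alpha\beta'=u+O(k^{-1}).
\end{equation}
We write $S\approx T$ if $S-T=A_0+\sum_jA_j\nabla_j$ with endomorphisms
$A_0,\dots,A_n$ which are uniformly $O(k^{-1/2})$ and are supported in a fixed
compact subset of $B$. If $P$ is the sum of $D$ and a Hermitian potential which
is smooth in $(t,x)$ and independent of $k$, then $R(P_t):L^2\to H^1$ is bounded
uniformly in $t$. For such $P$, Proposition 3.2 says:
\begin{equation}\label{crit}
\mbox{if }\ G\approx1\ \mbox{ and }\ QG\approx P,\ \mbox{ then }\
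d(Q,P)\to0\ \mbox{ as }k\to\infty .
\end{equation}

\medskip\noindent{\bf Step 1.} {\it Lowering the degree.}
Let $1\le l\le m$ and $P=D+V+u\,\omega_l$, where $u$ is a function and $V$ is a
linear combination of the $\tau_j$ with functions as coefficients. Let
$(\alpha,\beta)$ be the wave for $u$ in direction $p=4l$. Put $\gamma=\gamma_p$
and
$$W=\alpha\,\omega_{l-1}+\beta\,\tau_l,\qquad Q=D+V+W',\qquad
G=1+\gamma W+\tfrac12W^2 .$$
The potential $W'$ is Hermitian, and $W$ and $W'$ anticommute with $\gamma$. By
(\ref{wave1}) we have $G\approx1$, $\partial_jG\approx0$ for $j\ne p$, and
$W'W^2\approx0$. Therefore
\begin{align*}
QG-(D+V)&\approx\gamma G'+W'G\\
&\approx-W'+\tfrac12\gamma(WW'+W'W)+W'-\gamma W'W\\
&=\tfrac12\gamma(WW'-W'W)\\
&=(\alpha\beta'-\alpha'\beta)\,\gamma\,\omega_{l-1}\tau_l
\ =\ (\alpha'\beta-\alpha\beta')\,\omega_l .
\end{align*}
By (\ref{wave2}) this means $QG\approx P$. Hence, by (\ref{crit}), $P$ is the
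limit of the families
$$Q=D+(V+\beta'\tau_l)+\alpha'\omega_{l-1},$$
which have the same form as $P$ with $l-1$ in place of $l$.

Start from $D+f=D\pm f\omega_m$ and apply this for $l=m,m-1,\dots,1$. Each time
choose and then fix $k$ so large that the error is below $\eta/(m+1)$. We arrive
at a family
$$P=D+\sum_{l=0}^mf_l\,\tau_l$$
with certain functions $f_l$. It remains to approximate this $P$ by operators
of metrics.

\medskip\noindent{\bf Step 2.} {\it Oscillating frames.}
For $0\le l\le m$ let $(\alpha,\beta)$ be the wave for $-2f_l$ in direction
$p=4l+1$, with one new parameter $k$ for all $l$. Put
$$w=\sqrt{1+\alpha^2+\beta^2},\qquad
N=\begin{pmatrix}\alpha&\beta\\ \beta&-\alpha\end{pmatrix},\qquad
\begin{pmatrix}e_{p+1}\\ e_{p+2}\end{pmatrix}
=(w+N)\begin{pmatrix}\partial_{p+1}\\ \partial_{p+2}\end{pmatrix}.$$
For all remaining indices $a$ put $e_a=\partial_a$. Note that $\det(w+N)=1$ and
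$(w+N)^{-1}=w-N$.

Let $\tilde g$ be the metric for which $e_1,\dots,e_n$ is orthonormal. Outside a
compact subset of $B$ this is the coordinate frame, so $\tilde g$ extends to $M$
by the old metric. The volume element is unchanged. If we trivialize the new
spinor bundle over $B$ by the frame $(e_a)$, then the operator $\tilde D$ of
$\tilde g$ acts on the same Hilbert space as $D$. With
$\kappa_{abc}=\tilde g([e_a,e_b],e_c)$ it is given on $B$ by
\begin{equation}\label{frame}
\tilde D=\sum_a\gamma_a\left(\nabla_{e_a}+\tfrac12\dv e_a\right)
+\frac14\sum_{a<b<c}(\kappa_{abc}+\kappa_{bca}+\kappa_{cab})\,
\gamma_a\gamma_b\gamma_c ,
\end{equation}
where $\nabla_{e_a}=\sum_je_a^j\nabla_j$ and $\dv e_a=\sum_j\partial_je_a^j$.
Indeed, the spin connection contributes
$\frac14\sum_{a,b,c}\tilde g(\tilde\nabla_{e_a}e_b,e_c)\gamma_a\gamma_b\gamma_c$
to $\tilde D$, see \cite[Ch.\ II, \S4]{LM}. The terms with a repeated index give
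the divergences. The others give the last sum, because
$\tilde\nabla_{e_a}e_b-\tilde\nabla_{e_b}e_a=[e_a,e_b]$.

The only derivatives of the coefficients $e_a^j$ which are not $O(k^{-1/2})$ are
the $\partial_p$-derivatives of the coefficients of $e_{p+1}$ and $e_{p+2}$, for
$p=4l+1$. Moreover, $\partial_p$ occurs in no frame vector except $e_p$. Hence
the first sum in (\ref{frame}) is $\approx D$, and all brackets are
$O(k^{-1/2})$ apart from
$$\begin{pmatrix}[e_p,e_{p+1}]\\ {[e_p,e_{p+2}]}\end{pmatrix}
=K\begin{pmatrix}e_{p+1}\\ e_{p+2}\end{pmatrix},\qquad K=(w'+N')(w-N).$$
These brackets enter the last sum only for $(a,b,c)=(p,p+1,p+2)$, where they
contribute $\frac14(K_{12}-K_{21})\tau_l$. The matrix $K+N'N$ is symmetric, so
by (\ref{wave2})
$$K_{12}-K_{21}=(N'N)_{21}-(N'N)_{12}=-2(\alpha'\beta-\alpha\beta')
=4f_l+O(k^{-1}).$$
Thus $\tilde D\approx P$. By (\ref{crit}) with $G=1$ we have
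$d(\tilde D,P)<\eta/(m+1)$ for large $k$, and hence $d(\tilde D,D+f)<\eta$. \fin

To finish we need Rellich's theorem \cite[Ch.\ VII, \S3]{K}.
\begin{itemize}
\item[(B)] {\it Let $P$ be self-adjoint with compact resolvent and let $V$ be
bounded and self-adjoint. The eigenvalues of $P+tV$ which issue from $0$ at
$t=0$ are analytic in $t$. Their derivatives at $t=0$ are the eigenvalues of the
form $\langle V\psi,\psi\rangle$ on $\ker P$.}
\end{itemize}

\head{Proof of Theorem 4.1.} We may assume that $D$ is invertible. Choose a real
$\phi\in C_c^\infty(B)$, not identically zero, and put $P_t=D+t\phi^2$.

We first find an eigenvalue of $P_t$ which crosses zero, using the
Birman--Schwinger principle. The operator $T=\phi D^{-1}\phi$ is compact and
self-adjoint. It is not zero, since it maps $\phi^{-1}D\sigma$ to $\phi\sigma$
for every smooth $\sigma$ with compact support in $\{\phi\ne0\}$. Let $Tv=\mu v$
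with $\mu\ne0$ and $v\neq0$. Then $\psi=D^{-1}\phi v$ satisfies
$\phi\psi=\mu v\ne0$ and $D\psi=\mu^{-1}\phi^2\psi$. So $P_{t_0}$ has non-zero
kernel for $t_0=-1/\mu$. On this kernel the form $\|\phi\psi\|^2$ is positive
definite, because $\phi\psi=0$ would imply $D\psi=0$.

Choose $\Lambda>0$ such that $0$ is the only eigenvalue of $P_{t_0}$ in
$[-\Lambda,\Lambda]$. By (A) and (B) there is an interval $I=[t_-,t_+]$ around
$t_0$ with the following properties:
\begin{itemize}
\item[a)] $\Lambda\notin\spec P_t$ for all $t\in I$,
\item[b)] $P_{t_-}$ and $P_{t_+}$ are invertible,
\item[c)] $P_{t_-}$ has no eigenvalue in $(0,\Lambda)$, while $P_{t_+}$ has at
least one.
\end{itemize}

By Proposition 4.2 there are families $\tilde D^{(j)}$, coming from metrics, with
$d(\tilde D^{(j)},P)\to0$. For large $j$ they have property c), by (A). They also
have property a). Otherwise, along a subsequence, $\Lambda$ would be an
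eigenvalue of $\tilde D^{(j)}_{t_j}$ with $t_j\to t\in I$. Since
$R(\tilde D^{(j)}_{t_j})\to R(P_t)$, this would contradict (A).

Fix such a family $\tilde D_t$. Its resolvent is continuous in $t$, by
Proposition 3.2 with $G=1$. If every $\tilde D_t$ were invertible, then by a) and
(A) the number of its eigenvalues in $(0,\Lambda)$ would be locally constant on
$I$. This contradicts c). Hence some $\tilde D_t$ has non-zero kernel. \fin

The proof gives slightly more than was claimed. Flattening the metric on a
sufficiently small ball is a $C^0$-small change, and so is the change in Step 2.
The metric in Theorem 4.1 can therefore be chosen arbitrarily $C^0$-close to the
given one.

\end{document}
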